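\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Nonparametric identification of causal effects via instrumental variables that are never observed with the outcome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instrumental variable (IV) is often recorded in an auxiliary population but not in the population of interest. Existing ways of using it assume that the two populations share their causal effect or their confounding bias, or that confounding has a linear form. We show that, for a continuous treatment, these assumptions are unnecessary if the IV also acts, unrecorded, in the target population. We work in a nonparametric triangular model with an additive outcome error and a nonseparable first stage, and we transport only the first-stage function. For generic distributions of the unmeasured variables, and under explicit sufficient conditions, the target distribution of treatment and outcome determines the joint distribution of IV, treatment and outcome. An unrecorded IV therefore identifies everything that a recorded one does, including the whole dose-response curve when the IV is continuous. For a binary IV, we construct an estimator with the same minimax rate as if the IV were recorded. For linear effects we derive the efficiency bound in closed form, which shows exactly how much precision is lost.
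\end{abstract}

\section{Introduction}\label{sec:intro}

Instrumental variables (IVs) are a standard remedy for unmeasured confounding, but the study that records the outcome often records no IV. Another study may have one. For example, a cohort may measure vitamin D status and body mass index without genotyping anyone, while a separate study measures vitamin D status and a genetic variant that shifts it \citep{shuai}. The question is what an IV from such an auxiliary population reveals about causal effects in the target population.

\citet{li} gave two answers for a binary treatment. One assumes that the conditional average treatment effects agree across the populations. The other, equi-confounding, assumes that the conditional covariance of the treatment and a potential outcome agrees. Both tie the target outcome to the auxiliary outcome, and neither is testable. They named continuous treatments and IVs as a direction for further work.

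The work closest to ours is \citet{shuai}, who considered a continuous treatment with the IV and treatment in one sample and the treatment and outcome in the other. They identified a dose-response function that lies in a known finite-dimensional space. Their first stage is additive, their confounders enter linearly, and the conditional means of the confounders and of the first-stage noise given treatment must be proportional. To our knowledge, it has been unknown whether these data identify anything nonparametrically.

Other approaches need more data or more structure. Two-sample IV methods observe the IV together with the outcome \citep{angrist,sun}. So does the nonparametric theory of triangular models \citep{newey,imbens,dhf,torgovitsky}; \citet{sunada} studied the model used here with a recorded continuous IV. \citet{schennach} and \citet{wu} replaced the IV by two noisy measurements of it. Methods with no measurement of the IV treat linear effects, with normal errors \citep{ebbes} or linear mixtures of independent errors \citep{lewbel}.

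In this paper, we show that the IV need never be observed with the outcome. The auxiliary population supplies only the first-stage function, and its outcome is not used. The dose-response function, the distribution of the IV and the confounding in the target population are all unknown and unrelated to their auxiliary counterparts. Our main results, Theorems \ref{thm:explicit} and \ref{thm:generic}, state that the target law of treatment and outcome generically determines the joint law of IV, treatment and outcome. They cover discrete and continuous IVs. Some exceptional distributions must be excluded, as we show by example.

We then measure the statistical cost of not recording a binary IV. There is none in the nonparametric rate of convergence (Theorem \ref{thm:rate}). There is a cost in the variance, which we compute exactly for linear effects (Theorem \ref{thm:eff}). It is moderate for strong IVs and can be exponentially large for weak ones.

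Section \ref{sec:id} gives the model and the identification results, Section \ref{sec:est} treats estimation, and Section \ref{sec:disc} discusses limitations. All proofs are in the supplementary material that follows.

\section{Notation, assumptions, and identification}\label{sec:id}

Let $R=0$ indicate the target population and $R=1$ the auxiliary population. Let $X$ be a continuous treatment, $Y$ an outcome, $Y_x$ the potential outcome at dose $x$, and $Z$ an IV. We observe $(X,Y)$ when $R=0$ and $(Z,X)$ when $R=1$. Every statement may be read conditionally on baseline covariates $V$ whose target support lies within their auxiliary support, and we suppress $V$. Probabilities refer to the target population unless we say otherwise. Table \ref{tab:notation} lists the main notation.

\begin{table}[t]
\centering
\caption{Main notation.}\label{tab:notation}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
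\midrule
$W$, $U$ & Unmeasured determinants of treatment and of outcome\\
$h_z(w)=h(z,w)$ & First-stage function, shared by the two populations\\
$h_-(w)$, $h_+(w)$ & Smallest and largest values of $h(\cdot,w)$\\
$g$ & Dose-response function in the target population\\
$p$, $Q$ & Target laws of $Z$ and of $(W,U)$\\
$\phi(w,t)$ & $f_W(w)E(e^{\ii tU}\mid W=w)$, where $f_W$ is the density of $W$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Preliminary assumptions}

\begin{assumption}[Triangular model]\label{ass:model}
In the target population,
\[
X=h(Z,W),\qquad Y_x=g(x)+U,\qquad Y=Y_X,\qquad Z\indep(W,U),
\]
where $g$ is a bounded Borel function and $W$ has a density on $[0,1]$.
\end{assumption}

The dependence between $W$ and $U$ is unrestricted. Both may be arbitrary functions of any number of unmeasured confounders.

\begin{assumption}[Shared first stage]\label{ass:shared}
In the auxiliary population, $X=h(Z,W)$ with the same function $h$, the IV has the same support, $Z\indep W$, and $W$ is uniform on $[0,1]$.
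\end{assumption}

Uniformity only fixes the scale of $W$. It makes $h_z$ the quantile function of $X$ given $Z=z$ and $R=1$, so $h$ is identified. Assumption \ref{ass:shared} says that a unit with a given dose at one level of the IV would move to the same dose at another level, whichever population it belongs to. The laws of $Z$ and $W$ may differ between the populations.

\begin{assumption}[Relevance]\label{ass:rel}
One of the following holds.
\begin{itemize}
\item[(D)] $Z\in\{0,\ldots,L\}$ with $L\ge1$ and probabilities $p_z>0$. Each $h_z$ is $C^1$ on $[0,1]$ with positive derivative, and $h_0<h_1<\cdots<h_L$ on $[0,1]$.
\item[(C)] $Z$ has a positive Lipschitz density $p$ on $[0,1]$, and $h$ is $C^2$ on $[0,1]^2$ with both partial derivatives positive.
\end{itemize}
\end{assumption}

We call $(g,p,Q)$ a \emph{structure}. A \emph{competitor} is a structure $(\tilde g,\tilde p,\tilde Q)$ that has the same $h$ and gives the same law of $(X,Y)$. Here $\tilde g$ is bounded and Borel, $\tilde p$ is as in Assumption \ref{ass:rel}, and $\tilde Q$ is any law on $[0,1]\times\R$. A structure is \emph{fully identified} if all its competitors give the same law of $(Z,X,Y)$.

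Full identification is the most that could be hoped for, since it recovers the data that recording $Z$ would have produced. From $(Z,X)$ one computes $W$, and the law of $Y$ given $(Z,W)=(z,w)$ is that of $U$ given $W=w$, shifted by $g\{h(z,w)\}$. Full identification therefore yields the causal contrasts
\[
g\{h(z',w)\}-g\{h(z,w)\}
\]
for almost all $z,z'$ and $w$, under their target laws.

\subsection{Identification under explicit conditions}

A simple case shows why an unrecorded IV can be informative. Let $X=\delta Z+W$, where $Z$ is a fair coin. Switching $Z$ changes the parity of $\lfloor X/\delta\rfloor$, whatever the value of $W$. The sign $(-1)^{\lfloor X/\delta\rfloor}$ is thus independent of $(W,U)$. It is a valid IV, and it is computed from the treatment alone. The difficulty is to show that restrictions of this kind rule out every false dose-response function. We use one condition for each type of IV.

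\begin{condition}[Independent translates]\label{con:li}
There is a set of probability one for $W$ such that, for any distinct $w_1,\ldots,w_m$ in it, the translates of the conditional laws of $U$ given $W=w_1,\ldots,W=w_m$ are linearly independent.
\end{condition}

An \emph{exponential sum} is a finite sum $\sum_j c_je^{\ii ta_j}$ with $a_j$ real. Condition \ref{con:li} says that if $D_1,\ldots,D_m$ are exponential sums and $\sum_jD_j(t)\phi(w_j,t)=0$ for all $t$, then every $D_j$ is zero.

\begin{condition}[Ordered tails]\label{con:tail}
$E(e^{\lambda U})<\infty$ for all $\lambda>0$, and for all $0<w<w'\le1$,
\[
\frac1\lambda\log\frac{E\{e^{\lambda U}1(w<W\le w')\}}{E\{e^{\lambda U}1(W\le w)\}}\longrightarrow\infty\qquad(\lambda\to\infty).
\]
\end{condition}

Conditions of these two kinds are familiar for finite mixtures; see \citet{yakowitz} for linear independence, and \citet{jochmans} and \citet{kitamura} for tail comparisons.

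\begin{example}\label{ex:normal}
Let $f_W>0$ and $U\mid W=w\sim N\{\mu(w),v(w)\}$, with $\mu$ bounded and $v$ bounded and strictly increasing. Condition \ref{con:tail} holds because $E(e^{\lambda U}\mid W=w)=\exp\{\lambda\mu(w)+\lambda^2v(w)/2\}$. For Condition \ref{con:li}, take the smallest variance among the terms with $D_j\ne0$. The relation would force that $D_j(t)$ to tend to zero as $t\to\infty$, which no nonzero exponential sum does. The confounding function $\mu$ is otherwise arbitrary.
\end{example}

\begin{theorem}\label{thm:explicit}
Suppose that Assumptions \ref{ass:model}--\ref{ass:rel} hold.
\begin{itemize}
\item[(i)] In case (D), Condition \ref{con:li} implies full identification.
\item[(ii)] In case (C), Condition \ref{con:tail} implies full identification, and $g$ is identified almost everywhere on $[h_-(0),h_+(1)]$ up to an additive constant.
\end{itemize}
\end{theorem}

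The conditions concern the true law only. Competitors need not satisfy them, so the analyst does not have to impose them when fitting the model. In case (C), if $Y$ is integrable, we obtain the whole curve $E(Y_x)=E(Y)+g(x)-E\{g(X)\}$.

\subsection{Generic identification}

Some condition on $Q$ is needed, because a confounder can imitate the IV.

\begin{example}\label{ex:copy}
Let $Z,Z'$ be fair coins, $W_0$ uniform on $[0,1/2]$ and $\epsilon$ standard normal, all independent. Put $W=Z'/2+W_0$, $X=Z/2+W$ and $Y=U=Z'+\epsilon$, so that $g=0$. With $\tilde W=Z/2+W_0$, the same variables satisfy $X=Z'/2+\tilde W$ and $Y=2X+(\epsilon-2\tilde W)$. This is a competitor with IV $Z'$ and $\tilde g(x)=2x$.
\end{example}

The next theorem shows that such failures are exceptional.

\begin{theorem}\label{thm:generic}
Suppose that Assumptions \ref{ass:model}--\ref{ass:rel} hold, and fix $h$, $p$ and $g$.
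\begin{itemize}
\item[(i)] In case (D), let $Q$ be any law under which $W$ has a density. Let $Q^*$ satisfy Condition \ref{con:li} and give $W$ a positive density. Then $\{g,p,(1-\varepsilon)Q+\varepsilon Q^*\}$ is fully identified for all but countably many $\varepsilon\in(0,1)$.
\item[(ii)] In case (C), restrict $g$ and its competitors to functions of bounded variation. Then the conclusions of Theorem \ref{thm:explicit}(ii) hold for a dense $G_\delta$ set of densities of $(W,U)$. This is so in the space of all densities on $[0,1]\times\R$ with the $L^1$ metric, and in the space of smooth, rapidly decreasing densities with the Schwartz topology.
\end{itemize}
\end{theorem}

Part (i) is a strong form of prevalence \citep{hunt}. Starting from any confounding law, a random perturbation in one fixed direction, however small, gives full identification with probability one.

Neither bounded support nor heteroskedasticity is essential. The following result covers the usual jointly normal model, which has neither. Here $W$ and its competitors range over $\R$, and $g,\tilde g$ are arbitrary Borel functions.

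\begin{proposition}\label{prop:normal}
Let $Z$ be binary with $0<P(Z=1)<1$, and let $X=\delta Z+W$ with $\delta>0$ and $W$ normal. Let $Y=g(X)+\mu(W)+\epsilon$, where $\mu$ is Borel, $\epsilon$ is normal, and $Z,W,\epsilon$ are independent. Then the structure is fully identified.
\end{proposition}

\subsection{Comparison}

Our assumptions and those of \citet{li} are not nested. They allow a binary treatment and a target population in which no IV operates. We need a continuous treatment that the IV shifts in both populations. In exchange, we place no restriction across populations on effects or on confounding. Our transport assumption can also be refuted. In the example with a fair coin, the sign $(-1)^{\lfloor X/\delta\rfloor}$ must have mean zero given the remainder of $X$ modulo $\delta$, and this can be checked in the target data. Compared with \citet{shuai}, we drop the finite-dimensional form of $g$, the additive first stage and the proportionality condition.

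\begin{remark}\label{rem:sharp}
The outcome model cannot be left fully nonseparable. If $Y=g(X,U)$ were allowed, we could always take $U$ uniform and independent of $(Z,W)$, with $g(x,\cdot)$ the conditional quantile function of $Y$ given $X=x$. Every observed law would then be compatible with no confounding. The same construction defeats a model that is additive only in the mean and has unrestricted $g$. Section \ref{sec:eff} treats the mean model with a linear effect.
\end{remark}

\section{Estimation}\label{sec:est}

In this section $Z$ is binary and has the same law in both populations. Write $\pi=P(Z=1)$ and $r=(1-\pi)/\pi$. Let $S=h_1\circ h_0^{-1}$ be the quantile--quantile map between the two arms of the auxiliary population. Iterates of this map were used with a recorded IV by \citet{dhf} and \citet{torgovitsky}.

\subsection{Nonparametric estimation}

Consider case (D). Fix a chain of doses $x_0<\cdots<x_m$ with $x_{j+1}=S(x_j)$, where $x_0$ is outside the range of $h_1$ and $x_m$ is outside the range of $h_0$. Assume that $w_j=h_0^{-1}(x_j)\in(0,1)$ for $j<m$. Almost every dose lies on such a chain. We estimate the contrasts $\theta_j=g(x_j)-g(x_0)$.

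Put $A_0=1$ and $A_{j+1}=-rS'(x_j)A_j$. The $x_j$ and $A_j$ involve only quantiles and densities at finitely many points of the auxiliary law. Let $\hat x_j,\hat A_j$ be estimates from the auxiliary sample. From a target sample of size $n$, compute
\[
\hat\psi(x,t)=\frac1{nb}\sum_{i=1}^n\kappa\Big(\frac{X_i-x}{b}\Big)e^{\ii tY_i},
\]
where $\kappa$ is a bounded, compactly supported kernel of order at least $s$ and $b=n^{-1/(2s+1)}$. Let $\hat\theta$ minimize
\begin{equation}\label{eq:md}
\int\Big|\sum_{j=0}^m\hat A_je^{-\ii t\vartheta_j}\hat\psi(\hat x_j,t)\Big|^2e^{-t^2}dt
\end{equation}
over vectors $\vartheta$ with $\vartheta_0=0$ in a compact set that contains all possible values of $\theta$.

\begin{theorem}\label{thm:rate}
Let $s\ge1$, and let $g$ range over a H\"older ball of order $s$. Suppose that $h_0,h_1$ are H\"older of order $s+1$, and that the H\"older norm of order $s$ of $\phi(\cdot,t)$ is bounded by a polynomial in $|t|$. Suppose that $f_W(w_j)>0$ for $j<m$, that the independence in Condition \ref{con:li} holds at $w_0,\ldots,w_{m-1}$, and that $\hat x_j,\hat A_j$ have errors $O_P(\rho_n)$ with $\rho_n\to0$. Then, uniformly in $g$,
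\[
\hat\theta-\theta=O_P\big(n^{-s/(2s+1)}+\rho_n\big).
\]
If the Fisher information for location of $U$ given $W=w$ is bounded in $w$, then no estimator of $\theta_j$, $j\ge1$, has a uniform rate faster than $n^{-s/(2s+1)}$. This lower bound holds even when $Z$ is recorded and $(h,p,Q)$ is known.
\end{theorem}

\subsection{Efficient estimation under no interaction}\label{sec:eff}

We now replace the outcome equation in Assumption \ref{ass:model} by an analogue of the no-interaction assumption of \citet{wang} and \citet{li}.

\begin{assumption}[No additive interaction]\label{ass:mean}
$E(Y^2)<\infty$ and $E(Y\mid Z,W)=\beta X+\zeta(W)$ for an unknown function $\zeta$.
\end{assumption}

This allows individual effects to vary. It holds if $Y_x=Y_0+Bx$, $Z\indep(W,Y_0,B)$ and $E(B\mid W)=\beta$. With covariates, $\beta$ is the conditional effect $\beta(V)$, and the average effect per unit dose is $E\{\beta(V)\mid R=0\}$.

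We consider two settings. In the first, (D) holds and $f_W>0$ on $[0,1]$; let $N(x)$ be the number of times $S^{-1}$ can be applied to $x$. In the second, $X=\delta Z+W$ with $\delta>0$, and $W$ has finite variance and a positive density on $\R$; let $N(x)=\lfloor x/\delta\rfloor$. In both, define
\[
H=(-r)^{N(X)},\qquad \Phi=S^{-N(X)}(X).
\]
These are functions of the treatment alone. Let $X_z=h_z(W)$ and $N_0=N(X_0)$, and put
\begin{equation}\label{eq:info}
a(X)=H\,\frac{E(HX\mid\Phi)}{E(H^2\mid\Phi)},\qquad
I=\pi(1-\pi)\,E\left[\frac{\big[E\{(-r)^{N_0}(X_1-X_0)\mid\Phi\}\big]^2}{E(r^{2N_0}\mid\Phi)}\right].
\end{equation}
Each ratio is taken to be zero where its denominator is infinite.

\begin{theorem}\label{thm:eff}
Suppose that Assumption \ref{ass:mean} holds in either setting.
\begin{itemize}
\item[(i)] $E\{a(X)X\}=I$. If $I>0$, then $\beta=E\{a(X)Y\}/E\{a(X)X\}$, whatever the function $\zeta$.
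\item[(ii)] At the law with $Y=\beta X+\epsilon$ and $\epsilon\sim N(0,\sigma^2)$ independent of $(Z,W)$, no regular estimator of $\beta$ has asymptotic variance below $\sigma^2/I$, even if $h$, $\pi$ and $f_W$ are known. In particular, none exists if $I=0$. If $I>0$, the estimator $\sum_ia(X_i)Y_i/\sum_ia(X_i)X_i$ attains this variance.
\end{itemize}
\end{theorem}

With $Z$ recorded, the corresponding information is $I_{\rm rec}=\pi(1-\pi)E\{(X_1-X_0)^2\}$. The ratio $I/I_{\rm rec}$ is therefore the relative efficiency of an unrecorded IV.

\begin{example}\label{ex:cost}
Let $X=\delta Z+W$ with $\pi=1/2$ and $W\sim N(0,\omega^2)$. Then
\[
\frac{I}{I_{\rm rec}}=\int_0^\delta\frac{\{\sum_k(-1)^kf_W(x+k\delta)\}^2}{\sum_kf_W(x+k\delta)}\,dx .
\]
By Poisson summation, this is asymptotic to $2\exp(-c\,\omega^2/\delta^2)$ as $\omega/\delta\to\infty$, where $c=6\sum_{k\ge1}k^{-2}\approx9.87$. The ratio is about $0.17$ when the IV explains half of the variance of $X$, and about $10^{-4}$ when it explains a fifth. By Theorem \ref{thm:eff}(ii), no regular estimator avoids this loss in the model of Assumption \ref{ass:mean}. With a weak IV, any substantially greater precision must come from further assumptions, such as those of \citet{shuai}.
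\end{example}

\section{Discussion}\label{sec:disc}

We have shown that an IV recorded only in an auxiliary population can identify causal effects in a target population with no assumption linking their outcomes. For generic confounding, knowing how the IV moves the treatment identifies as much as observing the IV on every unit. What is lost is precision, and Example \ref{ex:cost} shows that the approach is practical mainly for strong IVs.

Several questions remain. First, we use a continuous treatment and a first stage that is monotone in one unmeasured variable, and our results do not cover binary treatments. Second, for a continuous IV we prove genericity in the topological sense only, and we give no rate of estimation. Third, Remark \ref{rem:sharp} excludes fully nonseparable outcomes, but intermediate models such as location--scale models may still be identified. Finally, this paper is theoretical, and the finite-sample behaviour of the estimators remains to be studied.

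\section*{Supplementary material}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{S\arabic{subsection}}

\subsection{Preliminary lemmas}

For a competitor, write $d=g-\tilde g$, and mark its other quantities with a tilde. Since $Y-\tilde g(X)=U+d(X)$, being a competitor is equivalent to
\begin{equation}\label{eq:basic}
\big(X,\;U+d(X)\big)\ \overset{\rm law}{=}\ \big(h(\tilde Z,\tilde W),\;\tilde U\big),\qquad \tilde Z\indep(\tilde W,\tilde U).
\end{equation}
Let $K(\cdot\mid w)$ be the law of $h(Z,w)$, and write $K\nu=\int K(\cdot\mid w)\nu(dw)$. Let $\gamma>0$ be the minimum of $h_{z+1}(w)-h_z(w)$ in case (D), and of $h_+(w)-h_-(w)$ in case (C). In case (C), $K(\cdot\mid w)$ has density $k(x,w)=p(z)/\partial_zh(z,w)$ at $x=h(z,w)$. On the strip $h_-(w)\le x\le h_+(w)$, this density is Lipschitz and bounded away from zero. We identify $K\nu$ with its density in that case.

\begin{lemma}\label{lem:edge}
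Let $\nu$ be a finite signed measure on $[0,1]$. If $K\nu$ vanishes on $(x_0,\infty)$, then $\nu$ vanishes on $\{w:h_+(w)>x_0\}$. In particular, $K$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\nu\neq0$, let $b$ be the largest point of its support, and suppose that $h_+(b)>x_0$.

In case (D), only the level $L$ contributes to $K\nu$ to the right of $h_+(b)-\gamma$. Hence $\nu$ vanishes near $b$, a contradiction.

In case (C), if $b=0$ then $\nu$ is a point mass and $K\nu$ is nonzero just below $h_+(0)$, a contradiction. If $b>0$, put $G(v)=\nu[v,b]$. For almost every $v<b$ close to $b$, with $x=h_+(v)$,
\[
0=\int_{[v,b]}k(x,w)\,\nu(dw)=k(x,v)G(v)+\int_v^b\partial_wk(x,w)\,G(w)\,dw .
\]
Thus $|G(v)|\le C\int_v^b|G|$, and Gr\"onwall's inequality gives $G=0$ almost everywhere near $b$. As $G$ is left-continuous, $\nu$ vanishes near $b$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:reduce}
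If $\tilde p=p$ and $d(X)=d_0(W)$ almost surely for some function $d_0$, then the competitor gives the true law of $(Z,X,Y)$.
\end{lemma}

\begin{proof}
Let $Q'$ be the law of $\{W,U+d_0(W)\}$. The structure $(\tilde g,p,Q')$ gives the true law of $(Z,X,Y)$. By \eqref{eq:basic}, for every Borel set $B$, the measures $Q'(\cdot\times B)$ and $\tilde Q(\cdot\times B)$ have the same image under $K$. Lemma \ref{lem:edge} gives $Q'=\tilde Q$.
\end{proof}

The next lemma eliminates the competitor's unknown law $\tilde Q$. Removing a latent distribution with functions that its mixing kernel annihilates is the principle of functional differencing \citep{bonhomme}. The point here is that finitely many doses suffice, and that they can be chosen independently of the competitor.

\begin{lemma}\label{lem:finite}
In case (D), there are finite sets $F(w)\subset[0,1]$, depending only on $h$ and $w$ and containing $w$, with the following properties.
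\begin{itemize}
\item[(a)] For each Lebesgue null set, $F(w)$ avoids it for almost every $w$.
\item[(b)] For each competitor, each $z<L$ and almost every $w$, there are exponential sums $D_v$, $v\in F(w)$, such that
\begin{equation}\label{eq:relation}
\sum_{v\in F(w)}D_v(t)\phi(v,t)=0\quad\text{for all }t,
\end{equation}
\begin{equation}\label{eq:Dw}
D_w(t)=\frac{p_z}{\tilde p_z}e^{\ii td\{h_z(w)\}}-\frac{p_{z+1}}{\tilde p_{z+1}}e^{\ii td\{h_{z+1}(w)\}}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $E(w)$ be the smallest set that contains $h_0(w),\ldots,h_L(w)$ and is closed under two rules. If $v>w$ and $h_y(v)\in E(w)$ for some $y<L$, then $h_L(v)\in E(w)$. If $v<w$ and $h_y(v)\in E(w)$ for some $y>0$, then $h_0(v)\in E(w)$. The first rule moves a point at least $\gamma$ to the right and beyond $h_L(w)$, where the second rule cannot apply. The second rule behaves symmetrically. Each point produces at most $2L$ new ones and all points lie in a bounded interval, so $E(w)$ is finite.

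Let $F(w)$ be the set of $v$ such that $h_y(v)\in E(w)$ for some $y$. All points of $E(w)$ and $F(w)$ are images of $w$ under a fixed countable family of compositions of the maps $h_y$ and $h_y^{-1}$. These maps and their inverses preserve null sets. This proves (a), and the same statement for $E(w)$.

Put $k_y=p_y/h_y'$ and $\tilde k_y=\tilde p_y/h_y'$. We construct a function $\alpha$ supported on $E(w)$ such that
\begin{equation}\label{eq:null}
\sum_{y=0}^L\tilde k_y(v)\,\alpha\{h_y(v)\}=0\qquad\text{for every }v\in[0,1].
\end{equation}
On $[h_0(w),h_L(w)]$, set
\[
\alpha\{h_z(w)\}=1/\tilde k_z(w),\qquad \alpha\{h_{z+1}(w)\}=-1/\tilde k_{z+1}(w),
\]
and $\alpha=0$ elsewhere. Then \eqref{eq:null} holds at $v=w$. For $v>w$, solve \eqref{eq:null} for $\alpha\{h_L(v)\}$. The other arguments lie in $[h_0(w),h_L(v)-\gamma]$, so this defines $\alpha$ on successive intervals of length $\gamma$. For $v<w$, solve for $\alpha\{h_0(v)\}$ in the same way. By induction, $\alpha$ vanishes outside $E(w)$.

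Since $X$ has a density, so does $\tilde W$. Taking densities in $x$ and Fourier transforms in the second coordinate of \eqref{eq:basic} gives
\begin{equation}\label{eq:density}
e^{\ii td(x)}\sum_{(y,v):\,h_y(v)=x}k_y(v)\phi(v,t)=\sum_{(y,v):\,h_y(v)=x}\tilde k_y(v)\tilde\phi(v,t).
\end{equation}
This holds for almost every $x$ and all rational $t$, and then for all $t$ by continuity. For almost every $w$, it holds at every $x\in E(w)$. Multiply by $\alpha(x)$ and sum over $x\in E(w)$. The right side vanishes by \eqref{eq:null}. The left side is that of \eqref{eq:relation}, with
\[
D_v(t)=\sum_yk_y(v)\,\alpha\{h_y(v)\}\,e^{\ii td\{h_y(v)\}}.
\]
At $v=w$ this is \eqref{eq:Dw}.
\end{proof}

The function \eqref{eq:Dw} is identically zero if and only if
\begin{equation}\label{eq:match}
p_z/\tilde p_z=p_{z+1}/\tilde p_{z+1}\quad\text{and}\quad d\{h_z(w)\}=d\{h_{z+1}(w)\}.
\end{equation}
If \eqref{eq:match} holds for all $z<L$ and almost every $w$ with $f_W(w)>0$, then $\tilde p=p$ and Lemma \ref{lem:reduce} applies.

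\subsection{Proof of Theorem \ref{thm:explicit}}

\emph{Part (i).} Terms with $f_W(v)=0$ drop out of \eqref{eq:relation}. By Lemma \ref{lem:finite}(a), for almost every $w$ the remaining points $v$ lie in the set of Condition \ref{con:li}. Hence $D_w=0$ for almost every $w$ with $f_W(w)>0$. This gives \eqref{eq:match} and full identification.

\medskip\noindent
\emph{Part (ii).} For positive integers $\lambda$, define measures on $[0,1]$ by
\[
M_\lambda(B)=E\{e^{\lambda U}1(W\in B)\},\qquad \tilde M_\lambda(B)=E\{e^{\lambda\tilde U}1(\tilde W\in B)\}.
\]
They are finite, by Condition \ref{con:tail}, \eqref{eq:basic} and the boundedness of $d$. Also $M_\lambda$ charges every nondegenerate interval. By \eqref{eq:basic},
\begin{equation}\label{eq:tilt}
e^{\lambda d(x)}\,KM_\lambda(x)=\tilde K\tilde M_\lambda(x)\qquad\text{for almost every $x$ and all $\lambda$.}
\end{equation}
Write $a_\lambda\ll b_\lambda$ if $e^{C\lambda}a_\lambda/b_\lambda\to0$ for every $C$.

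\emph{Step 1: the competitor inherits the ordering of tails.} Let $0\le w<w'<w''\le1$. The probability $\tilde K\{(-\infty,h_-(w')]\mid v\}$ is bounded away from zero for $v\le w$, while $K\{(-\infty,h_-(w')]\mid v\}=0$ for $v>w'$. Integrating \eqref{eq:tilt} over $x\le h_-(w')$ and using Condition \ref{con:tail} gives
\begin{equation}\label{eq:inherit}
\tilde M_\lambda[0,w]\le Ce^{\lambda\sup|d|}M_\lambda[0,w']\ll M_\lambda(w',w''].
\end{equation}

\emph{Step 2: the top interval.} Integrating \eqref{eq:tilt} over all $x$ gives $\tilde M_\lambda[0,1]\ge e^{-\lambda\sup|d|}M_\lambda[0,1]$. With \eqref{eq:inherit} and Condition \ref{con:tail}, this shows that both measures, normalized to have mass one, converge weakly to the point mass at $1$. For $x\in(h_-(1),h_+(1))$, the functions $k(x,\cdot)$ and $\tilde k(x,\cdot)$ are bounded and continuous at $1$. So for almost every such $x$, \eqref{eq:tilt} yields
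\[
e^{\lambda d(x)}\frac{M_\lambda[0,1]}{\tilde M_\lambda[0,1]}\longrightarrow\frac{\tilde k(x,1)}{k(x,1)}\in(0,\infty).
\]
Taking logarithms and dividing by $\lambda$ shows that $d$ is almost everywhere constant on this interval. Moving that constant between $\tilde g$ and $\tilde U$, we may take it to be zero. The left side then does not depend on $x$, so the densities $\tilde k(\cdot,1)$ and $k(\cdot,1)$ are proportional and hence equal. It follows that $\tilde p=p$ and $\tilde K=K$.

\emph{Step 3: propagation to the left.} Suppose that $d=0$ almost everywhere on $(x_0,h_+(1))$, where $x_0\le h_-(1)$. Put $\nu_\lambda=M_\lambda-\tilde M_\lambda$. By \eqref{eq:tilt},
\[
K\nu_\lambda=(1-e^{\lambda d})KM_\lambda ,
\]
which vanishes on $(x_0,\infty)$. If $x_0<h_+(0)$, Lemma \ref{lem:edge} gives $\nu_\lambda=0$. Since $KM_\lambda>0$ on $(h_-(0),h_+(1))$, we get $d=0$ almost everywhere there.

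Otherwise let $w_1=h_+^{-1}(x_0)$. By Lemma \ref{lem:edge}, $\nu_\lambda$ is supported on $[0,w_1]$. For $x\in(h_-(w_1),x_0)$, put $w_3=h_-^{-1}(x)$ and choose $w_2\in(w_1,w_3)$. Every $w\in(w_2,w_3]$ has $h_-(w)\le x\le h_+(w)$, so $KM_\lambda(x)\ge cM_\lambda(w_2,w_3]$ with $c>0$. For almost every such $x$, Condition \ref{con:tail} and \eqref{eq:inherit} give
\[
c\,|1-e^{\lambda d(x)}|\,M_\lambda(w_2,w_3]\le|K\nu_\lambda(x)|\le C(M_\lambda+\tilde M_\lambda)[0,w_1]\ll M_\lambda(w_2,w_3].
\]
Thus $e^{\lambda d(x)}\to1$, so $d(x)=0$. We may therefore replace $x_0$ by $h_-(w_1)\le x_0-\gamma$.

Starting from $x_0=h_-(1)$, finitely many repetitions give $d=0$ almost everywhere. Lemma \ref{lem:reduce} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:generic}}

\emph{Part (i).} Suppose that full identification fails for uncountably many $\varepsilon$. For each, choose a competitor that gives a different law of $(Z,X,Y)$. For some $z$, \eqref{eq:match} then fails on a set $B_\varepsilon$ of values of $w$ that has positive Lebesgue measure. There are distinct $\varepsilon_1,\varepsilon_2,\ldots$ that share the same $z$ and for which these measures are bounded away from zero. The set of $w$ lying in infinitely many $B_{\varepsilon_j}$ has positive measure.

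Choose such a $w$ at which Lemma \ref{lem:finite}(b) holds for every $j$, and for which $F=F(w)$ lies in the set where $Q^*$ satisfies Condition \ref{con:li} and has positive density. Passing to a subsequence, we obtain nonzero vectors $D^j=(D^j_v)_{v\in F}$ of exponential sums with
\[
\sum_{v\in F}D_v^j(t)\{\phi(v,t)+\xi_j\phi^*(v,t)\}=0,\qquad \xi_j=\frac{\varepsilon_j}{1-\varepsilon_j}.
\]
Here $\phi$ and $\phi^*$ belong to $Q$ and $Q^*$.

A nonzero exponential sum has isolated zeros. Exponential sums therefore form an integral domain, and measurable functions of $t$ modulo null sets form a vector space over its field of fractions $\mathbb F$. Define $\mathbb F$-linear maps on $\mathbb F^F$ by
\[
T(D)=\sum_vD_v\phi(v,\cdot),\qquad T^*(D)=\sum_vD_v\phi^*(v,\cdot).
\]
After clearing denominators, Condition \ref{con:li} says that $T^*$ is injective. Moreover, $T(D^j)=-\xi_jT^*(D^j)$.

We claim that the $D^j$ are linearly independent over $\mathbb F$. If not, take a shortest relation $\sum_jc_jD^j=0$ with nonzero coefficients; it has at least two terms. Applying $T$ and using the injectivity of $T^*$ gives $\sum_j\xi_jc_jD^j=0$. Since the $\xi_j$ are distinct, combining the two relations gives a shorter one. This proves the claim. But $\mathbb F^F$ has finite dimension, a contradiction.

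\medskip\noindent
\emph{Part (ii).} For a positive integer $m$, let $\mathcal B_m$ be the set of densities of $(W,U)$ for which \eqref{eq:basic} holds with some $(d,\tilde p,\tilde Q)$ such that:
\begin{itemize}
\item the supremum norm and total variation of $d$ are at most $m$;
\item $\tilde p\ge1/m$, and $\tilde p$ has Lipschitz constant at most $m$;
\item $\inf_c\int|d-c|\,dx+\sup|\tilde p-p|\ge1/m$, with the integral over $[h_-(0),h_+(1)]$.
\end{itemize}
Outside $\bigcup_m\mathcal B_m$, every competitor has $\tilde p=p$ and $d$ almost everywhere constant, so the desired conclusions hold by Lemma \ref{lem:reduce}.

Each $\mathcal B_m$ is closed in $L^1$. Indeed, let $Q_n\to Q$ in total variation, with corresponding $(d_n,\tilde p_n,\tilde Q_n)$. By the theorems of Helly and Arzel\`a--Ascoli, along a subsequence $d_n\to d$ pointwise and $\tilde p_n\to\tilde p$ uniformly. The limits satisfy the three requirements. The left side of \eqref{eq:basic} converges weakly to that for $(Q,d)$. In particular the $\tilde Q_n$ are tight, and a further subsequence converges weakly to some $\tilde Q$. Since $h$ is continuous, \eqref{eq:basic} holds in the limit.

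Now let $Q_0$ have bounded $U$. Under $Q^*$, let $W$ be uniform and $U\mid W\sim N(0,1+W)$. For any $\varepsilon\in(0,1)$, the mixture $(1-\varepsilon)Q_0+\varepsilon Q^*$ satisfies Condition \ref{con:tail}, because $Q_0$ contributes at most $e^{C\lambda}$ to each expectation there. By the proof of Theorem \ref{thm:explicit}(ii), the mixture lies in no $\mathcal B_m$. Such mixtures are dense in both spaces, as one sees by cutting off $U$ smoothly and letting $\varepsilon\to0$. Both topologies are at least as fine as that of $L^1$. The complement of $\bigcup_m\mathcal B_m$ is therefore a dense $G_\delta$ set in each. \qed

\subsection{Proof of Proposition \ref{prop:normal}}

By an affine change of the dose, take $\delta=1$ and $W\sim N(0,\omega^2)$. Let $r$ and $\tilde r$ be the odds of $Z=0$ under the truth and under a competitor. Identity \eqref{eq:density} holds at all points $x+j$, $j\in\mathbb Z$, for almost every $x$. The density of $\tilde W$ is at most a constant times that of $X$, so it has Gaussian tails. We may thus multiply by $(-\tilde r)^j$ and sum over $j$, and the right side cancels. Dividing by the characteristic function of $\epsilon$ leaves
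\begin{equation}\label{eq:atoms}
\sum_j(-\tilde r)^jf_W(x+j)\,e^{\ii t\mu(x+j)}\Big\{e^{\ii td(x+j)}-\frac{\tilde r}{r}e^{\ii td(x+j+1)}\Big\}=0 .
\end{equation}
The function $\sum_j(-\tilde r)^jf_W(x+j)$ is analytic and not identically zero, since after division by $f_W(x)$ it is a nonzero Laurent series in $e^{-x/\omega^2}$. Setting $t=0$ therefore gives $\tilde r=r$.

Equation \eqref{eq:atoms} now says that a finite atomic signed measure is zero. If $d(x)\ne d(x+1)$, its mass at $\mu(x)+d(x)$ equals $f_W(x)G_e(x)$, where
\[
G_e(x)=\sum_je_jr^j\exp\Big(-\frac{j^2+2jx}{2\omega^2}\Big)
\]
for some $e\in\mathcal E=\{e\in\{-1,0,1\}^{\mathbb Z}:e_0=1\}$. It suffices to prove that the union of the real zero sets of the $G_e$ is null.

Fix a compact interval $J$. The $G_e$ are nonzero entire functions, and they depend continuously on $e$ in the compact product space $\mathcal E$, locally uniformly in $x$. Given $e$, choose a disc containing $J$ whose boundary has no zero of $G_e$. By Rouch\'e's theorem, nearby members have the same number of zeros in the disc. After division by the monic polynomial with those zeros, they are uniformly bounded away from zero on the boundary, and hence in the disc. A finite cover of $\mathcal E$ now gives constants $C$ and $\ell$ such that
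\[
\mathrm{Leb}\{x\in J:|G_e(x)|\le\eta\}\le C\eta^{1/\ell}\qquad(e\in\mathcal E,\ \eta>0).
\]
Setting $e_j=0$ for $|j|>m$ changes $G_e$ on $J$ by at most $Ce^{-cm^2}$, and there are $3^{2m}$ such truncations. The union of the zero sets in $J$ thus has outer measure at most $C'3^{2m}e^{-cm^2/\ell}$, which tends to zero.

Hence $d(x)=d(x+1)$ almost everywhere. The proof of Lemma \ref{lem:reduce} applies, because $K$ is convolution with a two-point law whose characteristic function has isolated zeros, and so is injective. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

Let $\psi(x,t)=f_X(x)E(e^{\ii tY}\mid X=x)$, and let $\|\cdot\|$ be the norm of $L^2(e^{-t^2}dt)$. With $k_z=p_z/h_z'$,
\[
\psi(x_j,t)=e^{\ii tg(x_j)}\{k_0(w_j)\phi(w_j,t)+k_1(w_{j-1})\phi(w_{j-1},t)\},
\]
where the terms involving $w_m$ and $w_{-1}$ are absent. The recursion for $A_j$ says that $A_jk_0(w_j)+A_{j+1}k_1(w_j)=0$. With $e=\theta-\vartheta$, so that $e_0=0$, it follows that
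\[
\sum_{j=0}^mA_je^{-\ii t\vartheta_j}\psi(x_j,t)=e^{\ii tg(x_0)}\Psi(e,t),\qquad
\Psi(e,t)=\sum_{j<m}A_jk_0(w_j)\big(e^{\ii te_j}-e^{\ii te_{j+1}}\big)\phi(w_j,t).
\]
The map $e\mapsto\Psi(e,\cdot)$ is continuously differentiable and does not depend on $g$. By the independence of translates, it vanishes only at $e=0$. Its derivative there in direction $\dot e$ is
\[
\ii t\sum_{j<m}A_jk_0(w_j)(\dot e_j-\dot e_{j+1})\phi(w_j,t),
\]
which is nonzero unless $\dot e=0$. Hence $\|\Psi(e,\cdot)\|\ge c|e|$ on the relevant compact set, for some $c>0$.

Because the $w_j$ are interior, $\psi(\cdot,t)$ is H\"older of order $s$ near each $x_j$. Its norm is bounded by a polynomial in $|t|$, uniformly in $g$. Condition on the auxiliary sample. When $\hat x_j$ is near $x_j$, the estimator $\hat\psi(\hat x_j,t)$ has variance at most $C/(nb)$. Its bias for $\psi(x_j,t)$ is at most a polynomial in $|t|$ times $b^s+|\hat x_j-x_j|$. The sum inside \eqref{eq:md} therefore differs in norm from its population version by
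\[
\Delta_n=O_P(n^{-s/(2s+1)}+\rho_n),
\]
uniformly in $\vartheta$ and $g$. Comparing the criterion at $\hat\theta$ and at $\theta$ gives $c|\hat\theta-\theta|\le2\Delta_n$.

For the lower bound, compare $g=0$ with $g_1(x)=c'b^s\chi\{(x-x_j)/b\}$, where $\chi$ is a smooth compactly supported function with $\chi(0)=1$. For small $c'$, both lie in the H\"older ball, which we take to be centred at zero. For large $n$, their values of $\theta_j$ differ by $c'b^s$. The Fisher information and the density of $X$ are bounded, so the squared Hellinger distance between the two laws of $(Z,X,Y)$ is at most
\[
CE\{g_1(X)^2\}\le C'c'^2b^{2s+1}=C'c'^2/n.
\]
Le Cam's two-point bound \citep[Theorem 2.2]{tsybakov} gives the claim. \qed

\subsection{Proof of Theorem \ref{thm:eff}}

Let $\mathcal N=\{\alpha\in L^2(P_X):E\{\alpha(X)\mid W\}=0\}$. Since $f_W>0$, membership means that $\alpha\{S(x)\}=-r\alpha(x)$ for almost every $x$ in the range of $h_0$. Now $N\{S(x)\}=N(x)+1$, and $S$ and $S^{-1}$ preserve null sets. So $\mathcal N$ consists exactly of the square-integrable variables of the form $Hb(\Phi)$. Such a $b$ must vanish where $E(H^2\mid\Phi)=\infty$. Least squares conditional on $\Phi$ shows that the projection of $X$ on $\mathcal N$ is $a(X)$.

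The variable $\Phi$ is a function of $W$, and $N(X)=N_0+Z$. Averaging over $Z$ gives
\[
E(HX\mid\Phi)=-(1-\pi)E\{(-r)^{N_0}(X_1-X_0)\mid\Phi\},\qquad E(H^2\mid\Phi)=rE(r^{2N_0}\mid\Phi),
\]
the first identity holding where the second is finite. As $(1-\pi)^2/r=\pi(1-\pi)$, we obtain $E\{a(X)X\}=E\{a(X)^2\}=I$. Assumption \ref{ass:mean} makes $\zeta(W)$ square integrable, and so
\[
E\{a(X)Y\}=\beta I+E\{a(X)\zeta(W)\}=\beta I .
\]
This proves (i).

For (ii), take any square-integrable $\eta(W)$ and consider the submodel
\[
Y\mid Z,W\ \sim\ N\{(\beta+t)X-t\eta(W),\ \sigma^2\},
\]
in which the effect is $\beta+t$. It is differentiable in quadratic mean at $t=0$, with score $\{X-\eta(W)\}\epsilon/\sigma^2$. This property passes to the observed data, whose score is the conditional mean of the full score given $(X,Y)$ \citep[Section 25.5]{vdv}. The observed information is therefore
\[
\sigma^{-2}E\big([X-E\{\eta(W)\mid X\}]^2\big).
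\]
The closure of the range of $\eta\mapsto E\{\eta(W)\mid X\}$ is the orthogonal complement of the kernel of its adjoint, and that kernel is $\mathcal N$. The infimum of the information over $\eta$ is thus $E\{a(X)^2\}/\sigma^2=I/\sigma^2$. The convolution theorem, applied to each submodel, gives the lower bound.

Finally, if $I>0$, the stated estimator minus $\beta$ equals $\sum_ia(X_i)\epsilon_i/\sum_ia(X_i)X_i$. By the central limit theorem, its asymptotic variance is $\sigma^2I/I^2=\sigma^2/I$. \qed

\end{document}
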